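\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Samp}{\mathcal{S}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}

\title{A convexity proof of fast rates for the classification of Ornstein--Uhlenbeck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plug-in rule that discriminates between two separated Ornstein--Uhlenbeck dynamics has an excess risk bounded by the squared estimation rate, up to logarithms. Meng and Rei\ss{} proved this by a spectral analysis of the log-likelihood ratio. We give a short proof of their bounds, for constant and for time-dependent drifts, under the same hypotheses. Under the midpoint of the two drifts the log-likelihood ratio is a centred It\^o integral, and its level sets are ellipsoids or two-sheeted hyperboloids. The margin condition then follows from the log-concavity of Gaussian measures and a fourth-moment bound. No chaos expansion, eigenvalue estimate or density bound is needed, and the margin constant becomes linear in the spectral-ratio parameter.
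\end{abstract}

\section{Introduction}\label{sec:intro}

A plug-in classifier estimates the laws of two classes and then applies the Bayes rule to the estimates. Its excess risk can be of smaller order than the estimation error, provided that few observations fall close to the decision boundary. This is the content of the \emph{margin condition} of Mammen and Tsybakov~(1999)~\cite{mammen1999}; see Audibert and Tsybakov~(2007)~\cite{audibert2007} for plug-in rules. When the observations are trajectories, Gadat, Gerchinovitz and Marteau~(2020)~\cite{gadat2020} verify the condition in the white noise model, and Ella-Mintsa~(2026)~\cite{mintsa2026} studies it for time-homogeneous diffusions.

Meng and Rei\ss{}~(2026)~\cite{MR} treat the Ornstein--Uhlenbeck (OU) model, in which a path with label $i\in\{0,1\}$ solves
\begin{equation}\label{eq:model}
  \mathrm{d}X_t=b_i(t)X_t\diff t+\mathrm{d}W_t,\qquad X_0=0,\quad t\in[0,T].
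\end{equation}
They show that an estimation rate $v_n$ for the drifts leads to an excess risk of order at most $v_n\log n\wedge v_n^2(\log n)^2/D$, where $D=\int_0^T(b_1-b_0)$. The purpose of this paper is to prove the same statements (Theorems~\ref{thm:const} and~\ref{thm:inhomo}) by a simpler route.

The main task is to show that the log-likelihood ratio $\ell$ lies in $[-\varepsilon,\varepsilon]$ with probability $O(\varepsilon/D)$. The proof in \cite{MR}, the only one known to us, expands $\ell$ as a weighted $\chi^2$ series, locates the weights through operator comparisons and a Sturm--Liouville problem, and then bounds the density of the series. General anti-concentration inequalities for Gaussian quadratic forms, such as those of G\"otze, Naumov, Spokoiny and Ulyanov~(2019)~\cite{gotze2019} and Choudhary and Kuchibhotla~(2026)~\cite{choudhary2026}, do not by themselves replace this analysis. They are uniform in the position of the interval, whereas $\ell$ may be an affine function of a single $\chi^2_1$ variable, in which case some intervals of length $\varepsilon$ have mass of order $\sqrt\varepsilon$.

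Our argument rests on two observations. First, near the decision boundary the law of the data is dominated by a constant times the OU law with drift $(b_0+b_1)/2$. Under this law $\ell$ is centred, so a fourth-moment bound places a fixed amount of mass well to each side of zero. Second, the sign condition imposed in \cite{MR} is a convexity condition: either the sublevel sets of $\ell$ are convex, or its superlevel sets near zero consist of two convex pieces that are reflections of each other. Hence the distribution function or the survival function of $\ell$ is log-concave in a suitable variable. A log-concave function that is bounded by one and has already reached a fixed height cannot rise steeply further on, and this is the margin bound.

The tools are classical. Log-concavity of Gaussian measures on function spaces is due to Borell~(1974)~\cite{borell1974}, and its consequence for the distribution function of a seminorm appears in Hoffmann-J{\o}rgensen, Shepp and Dudley~(1979)~\cite{hsd1979}. Paouris and Valettas~(2018)~\cite{paouris2018} combine a stronger concavity property with the variance to bound lower deviations of convex functions. Giessing~(2023)~\cite{giessing2023} bounds the concentration function of a Gaussian supremum through its variance; this is close to our estimate in the case of convex sublevel sets. From \cite{MR} we take the pathwise formula \eqref{eq:pathwise} and the scheme of Sections~\ref{ssec:est} and~\ref{ssec:excess}, but we quote none of its lemmas. Besides textbook stochastic calculus and Hoeffding's inequality, the only result used without proof is Borell's inequality \eqref{eq:borell}.

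Section~\ref{sec:setting} fixes the setting. The results are stated in Section~\ref{sec:const} for constant drifts and in Section~\ref{sec:inhomo} for time-dependent drifts. Section~\ref{sec:proof} proves them together, using a moment inequality derived in the appendix.

\section{The classification problem}\label{sec:setting}

\subsection{The model and the plug-in classifier}

Fix $T>0$. For $b\in L^2([0,T])$ let $\prob_b$ be the law on $C([0,T])$ of the solution of $\mathrm{d}X_t=b(t)X_t\diff t+\mathrm{d}W_t$, $X_0=0$, where $W$ is a Brownian motion. It is a centred Gaussian measure. We record its variance function and the associated norm:
\begin{equation}\label{eq:norm}
  \E_b[X_t^2]=\int_0^t\exp\Bigl(2\int_r^tb\Bigr)\diff r,\qquad
  \|f\|_{X,b}^2:=\int_0^Tf(t)^2\,\E_b[X_t^2]\diff t .
\end{equation}
By Girsanov's theorem, see Liptser and Shiryaev~(2001)~\cite[Theorem~7.7]{liptser2001}, these laws are mutually equivalent, and for $f,g\in L^2([0,T])$
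\begin{equation}\label{eq:llr}
  \ell(X;f,g):=\log\frac{\mathrm{d}\prob_f}{\mathrm{d}\prob_g}(X)
  =\int_0^T(f-g)X_t\diff X_t-\frac12\int_0^T(f^2-g^2)X_t^2\diff t .
\end{equation}
We suppress the time argument of deterministic integrands. Under $\prob_b$, with driving Brownian motion $W$, this reads
\begin{equation}\label{eq:llrW}
  \ell(X;f,g)=\int_0^T(f-g)X_t\diff W_t+\int_0^T(f-g)\Bigl(b-\frac{f+g}2\Bigr)X_t^2\diff t .
\end{equation}

The label $Y$ is uniform on $\{0,1\}$, and given $Y=i$ the path $X$ follows \eqref{eq:model}. Thus $X$ has law $\prob_X=\frac12(\prob_{b_0}+\prob_{b_1})$. The training sample $\Samp_n$ consists of $n$ further independent copies of $(X,Y)$, of which $N_i$ carry the label $i$. Given $L^2([0,T])$-valued estimators $\hat b_0,\hat b_1$ computed from $\Samp_n$, put
\[
  \ell:=\ell(X;b_1,b_0),\qquad \hat\ell:=\ell(X;\hat b_1,\hat b_0),\qquad
  \eta:=\prob(Y=1\mid X)=(1+e^{-\ell})^{-1}.
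\]
The Bayes classifier is $\Phi^*=\indic(\ell\ge0)$ and the plug-in classifier is $\widehat\Phi=\indic(\hat\ell\ge0)$. Conditionally on $\Samp_n$, the difference of their error probabilities is the \emph{excess risk}
\[
  \mathcal E(\widehat\Phi)=\E_X\bigl[\,|2\eta-1|\,\indic(\widehat\Phi\ne\Phi^*)\bigr].
\]

\subsection{The margin term and the estimation term}

We have $|2\eta-1|=\tanh(|\ell|/2)\le1\wedge|\ell|/2$, and the two classifiers can differ only if $|\ell|\le|\hat\ell-\ell|$. Therefore, for every $\varepsilon>0$,
\begin{equation}\label{eq:decomp}
  \mathcal E(\widehat\Phi)\le\frac\varepsilon2\,\prob_X(|\ell|\le\varepsilon)+\prob_X(|\hat\ell-\ell|>\varepsilon).
\end{equation}
We call the two probabilities the margin term and the estimation term.

\par\smallskip\noindent\textbf{Notations.}\enspace
As in \cite{MR}, let
\[
  a:=b_1-b_0,\qquad D:=\int_0^Ta(t)\diff t,\qquad \psi:=a'+a(b_0+b_1),\qquad
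  \omega_i(t):=\exp\Bigl(-\int_0^tb_i\Bigr),
\]
where $\psi$ is defined if $a$ is Lipschitz. Let $c_\omega$ and $C_\omega$ be the minimum and the maximum of $\omega_i(t)$ over $i\in\{0,1\}$ and $t\in[0,T]$. We also use the midpoint drift and the corresponding norm of $a$,
\[
  \bar b:=\tfrac12(b_0+b_1),\qquad \sigma:=\|a\|_{X,\bar b}.
\]

\section{Results for constant drifts}\label{sec:const}

Let $b_0,b_1$ be constants and $\Delta:=b_1-b_0$, so that $D=T\Delta$. For $L>0$ and $0<\Delta_0\le2L$, let $\mathcal B(L,\Delta_0)$ be the set of pairs $(b_1,b_0)\in[-L,L]^2$ with $\Delta\ge\Delta_0$. The estimators are only required to satisfy a deviation bound.

\begin{assu}\label{ass:estconst}
There are $K_0,C_0>0$ such that, for $i,j\in\{0,1\}$ and $2\le k\le n$,
\[
  \prob_{\Samp_n}\Bigl(\|\hat b_i-b_i\|_{X,b_j}\ge K_0\Bigl(\frac{\log k}k\Bigr)^{1/2}\Bigm|N_i=k\Bigr)\le\frac{C_0}k .
\]
\end{assu}

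For constant $\hat b_i$ the norm equals $|\hat b_i-b_i|\,(\int_0^T\E_{b_j}[X_t^2]\diff t)^{1/2}$, which is the form used in \cite{MR}.

\begin{thm}[Constant drifts; {\cite[Section~3]{MR}}]\label{thm:const}
Suppose that Assumption~\ref{ass:estconst} holds with the same constants throughout $\mathcal B(L,\Delta_0)$, and put $v_n:=(\log n/n)^{1/2}$. There are $n_0=n_0(L,T,K_0)$ and $C=C(L,T,K_0,C_0)$ such that, for $n\ge n_0$,
\[
  \sup_{(b_1,b_0)\in\mathcal B(L,\Delta_0)}\E_{\Samp_n}[\mathcal E(\widehat\Phi)]
  \le C\Bigl(v_n\log n\wedge\frac{v_n^2(\log n)^2}{\Delta_0}\Bigr).
\]
\end{thm}

\section{Results for time-dependent drifts}\label{sec:inhomo}

We keep the hypotheses of \cite{MR} on the drifts.

\begin{assu}\label{ass:drifts}
The drifts belong to $L^2([0,T])$, the function $a$ is Lipschitz with $a\ge0$ and $a\not\equiv0$, and $C_\psi:=\|\psi\|_{L^\infty}<\infty$. Moreover, we are in one of two regimes:
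\begin{itemize}
  \item[$(-)$] $\psi\ge0$ almost everywhere. In this case we set $\rho:=1$.
  \item[$(+)$] $\psi\le-c_\psi$ almost everywhere for some $c_\psi>0$. In this case $\rho:=(C_\psi/c_\psi)(C_\omega/c_\omega)^4\ge1$ is the spectral-ratio parameter of \cite{MR}.
\end{itemize}
\end{assu}

\begin{prop}[Margin bound]\label{prop:margin}
Under Assumption~\ref{ass:drifts},
\[
  \prob_X(|\ell|\le\varepsilon)\le\frac{6000\,\rho\,\varepsilon}D,\qquad0<\varepsilon\le1 .
\]
\end{prop}

\begin{rem}
For $\varepsilon\le1/16$, the inequality $|\eta-\frac12|\le\varepsilon$ implies $|\ell|\le5\varepsilon$. Proposition~\ref{prop:margin} thus gives the margin condition with exponent one in the form stated in \cite{MR}. The constant obtained there grows faster than every power of $\rho$, while ours is linear in $\rho$. We have not optimized the numerical factor.
\end{rem}

Let $\mathcal B_{\mathrm{in}}(\rho_0,D_0)$ consist of the pairs that satisfy Assumption~\ref{ass:drifts} with $D\ge D_0$ and, in regime $(+)$, with $\rho\le\rho_0$. For $s,R>0$ and $k=\lceil s\rceil-1$, the H\"older ball $\Sigma(s,R)$ consists of all $f\in C^k([0,T])$ with $\|f\|_\infty\le R$ and $|f^{(k)}(x)-f^{(k)}(y)|\le R|x-y|^{s-k}$ for $x,y\in[0,T]$.

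\begin{assu}\label{ass:estinhomo}
There are $K_s,C_s>0$ such that, for $i,j\in\{0,1\}$ and $2\le k\le n$,
\[
  \prob_{\Samp_n}\Bigl(\|\hat b_i-b_i\|_{X,b_j}\ge K_s\Bigl(\frac{\log k}k\Bigr)^{s/(2s+1)}\Bigm|N_i=k\Bigr)\le\frac{C_s}k .
\]
\end{assu}

\begin{thm}[Time-dependent drifts; {\cite[Section~4]{MR}}]\label{thm:inhomo}
Let $s,R,\rho_0,D_0>0$ and $\mathcal B:=\mathcal B_{\mathrm{in}}(\rho_0,D_0)\cap\Sigma(s,R)^2$. Suppose that Assumption~\ref{ass:estinhomo} holds with the same constants throughout $\mathcal B$, and put $v_n:=(\log n/n)^{s/(2s+1)}$. There are $n_0=n_0(s,R,T,K_s)$ and $C=C(R,T,\rho_0,K_s,C_s)$ such that, for $n\ge n_0$,
\[
  \sup_{(b_1,b_0)\in\mathcal B}\E_{\Samp_n}[\mathcal E(\widehat\Phi)]
  \le C\Bigl(v_n\log n\wedge\frac{v_n^2(\log n)^2}{D_0}\Bigr).
\]
\end{thm}

\section{Key lemmas and proofs}\label{sec:proof}

Section~\ref{ssec:mid} passes to the midpoint drift and shows that $\ell$ spreads to both sides of zero. Section~\ref{ssec:convex} turns this into the margin bound by convexity. Assumption~\ref{ass:drifts} is in force in both. Section~\ref{ssec:est} bounds the estimation term, and Section~\ref{ssec:excess} proves the two theorems.

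\subsection{Reduction to the midpoint drift}\label{ssec:mid}

Under $\prob_{\bar b}$, formula \eqref{eq:llrW} gives
\[
  \ell=\int_0^TaX_t\diff W_t,\qquad
  \ell(X;b_i,\bar b)=\pm\frac\ell2-\frac18\int_0^Ta^2X_t^2\diff t ,
\]
with the plus sign for $i=1$ and the minus sign for $i=0$. The first identity shows that $\ell$ has mean zero and variance $\sigma^2>0$ under $\prob_{\bar b}$. The second gives
\begin{equation}\label{eq:cosh}
  \frac{\mathrm{d}\prob_X}{\mathrm{d}\prob_{\bar b}}\le\cosh(\ell/2).
\end{equation}
It therefore suffices to bound the margin term under $\prob_{\bar b}$. The next lemma is the usual Paley--Zygmund argument.

\begin{lem}\label{lem:spread}
Both $\prob_{\bar b}(\ell\ge\sigma/36)$ and $\prob_{\bar b}(\ell\le-\sigma/36)$ are at least $e^{-8}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:moments} gives $\E_{\bar b}[\ell^4]\le81\sigma^4$. By H\"older's inequality, $\sigma^2\le(\E_{\bar b}|\ell|)^{2/3}(\E_{\bar b}[\ell^4])^{1/3}$, so $\E_{\bar b}|\ell|\ge\sigma/9$. Since $\ell$ is centred, its positive and negative parts have equal means. For either sign, the Cauchy--Schwarz inequality yields
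\[
  \frac\sigma{18}\le\E_{\bar b}[(\pm\ell)_+]\le\frac\sigma{36}+\sigma\,\prob_{\bar b}(\pm\ell\ge\sigma/36)^{1/2}.
\]
Hence the probability is at least $36^{-2}>e^{-8}$.
\end{proof}

We next compare the scale $\sigma$ with the separation $D$. This is the only step in which $\rho$ plays a role.

\begin{lem}\label{lem:scale}
We have $D\le6\rho\sigma$.
\end{lem}

\begin{proof}
Put $\omega(t):=\exp(-\int_0^t\bar b)=(\omega_0(t)\omega_1(t))^{1/2}\in[c_\omega,C_\omega]$, $\tau(t):=\int_0^t\omega^2$ and $S:=\tau(T)$. Then $\E_{\bar b}[X_t^2]=\tau(t)/\omega(t)^2$ by \eqref{eq:norm}. Define an absolutely continuous function $F\ge0$ on $[0,S]$ by $F\circ\tau=a/\omega^2$. The substitution $z=\tau(t)$ and the chain rule give
\[
  D=\int_0^SF(z)\diff z,\qquad\sigma^2=\int_0^SzF(z)^2\diff z,\qquad F'\circ\tau=\psi/\omega^4\quad\text{a.e.}
\]

In regime $(-)$, $F$ is nondecreasing, so $D\le2\int_{S/2}^SF\le2\sigma\sqrt{\log2}$ by the Cauchy--Schwarz inequality.

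In regime $(+)$, we have $\kappa\le-F'\le\rho\kappa$ with $\kappa:=c_\psi/C_\omega^4$. Thus $F$ decreases, $F(S/2)\ge F(S)+\kappa S/2$, and $F(0)\le F(S)+\rho\kappa S\le2\rho F(S/2)$. It follows that $D\le2\rho SF(S/2)$, while integrating over $[0,S/2]$ shows $\sigma^2\ge S^2F(S/2)^2/8$. Hence $D\le2\sqrt8\,\rho\sigma$.
\end{proof}

\subsection{Convexity and the margin bound}\label{ssec:convex}

It\^o's formula gives $a(T)X_T^2=\int_0^Ta'X_t^2\diff t+2\int_0^TaX_t\diff X_t+D$. Inserting this into \eqref{eq:llr}, we obtain almost surely
\begin{equation}\label{eq:pathwise}
  D+2\ell=q(X),\qquad\text{where}\quad q(x):=a(T)x_T^2-\int_0^T\psi(t)x_t^2\diff t .
\end{equation}

We use the log-concavity of Gaussian measures, Borell~(1974)~\cite{borell1974}, in the following form. If $\mu$ is a centred Gaussian measure on a separable Banach space, $0<\theta<1$, and $A,B,C$ are Borel sets with $\theta A+(1-\theta)B\subset C$, then
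\begin{equation}\label{eq:borell}
  \mu(C)\ge\mu(A)^\theta\mu(B)^{1-\theta}.
\end{equation}
In finite dimensions this is the Pr\'ekopa--Leindler inequality applied to the Gaussian density.

\begin{lem}\label{lem:logconcave}
For $r>0$ let $G(r):=\prob_{\bar b}(q\le r^2)$ in regime $(+)$ and $G(r):=\prob_{\bar b}(q\ge r^2)$ in regime $(-)$. Then $G$ is log-concave on $(0,\infty)$.
\end{lem}

\begin{proof}
Define closed subsets of $C([0,T])$ by
\[
  A_r:=\begin{cases}
    \bigl\{x:\ \bigl(a(T)x_T^2+\int_0^T|\psi|x_t^2\diff t\bigr)^{1/2}\le r\bigr\}&\text{in regime }(+),\\[1ex]
    \bigl\{x:\ \bigl(r^2+\int_0^T|\psi|x_t^2\diff t\bigr)^{1/2}\le\sqrt{a(T)}\,x_T\bigr\}&\text{in regime }(-).
  \end{cases}
\]
In both cases the left side of the defining inequality is a seminorm of the pair $(r,x)$, and the right side is linear in $(r,x)$. Hence $\theta A_r+(1-\theta)A_{r'}\subset A_{\theta r+(1-\theta)r'}$, and $r\mapsto\prob_{\bar b}(A_r)$ is log-concave by \eqref{eq:borell}. In regime $(+)$ this function is $G$. In regime $(-)$ the set $\{q\ge r^2\}$ is the disjoint union of $A_r$ and $-A_r$, so $G(r)=2\prob_{\bar b}(A_r)$ by the symmetry of $\prob_{\bar b}$.
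\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
Let $\varsigma:=1$ in regime $(+)$ and $\varsigma:=-1$ in regime $(-)$, and put $m:=(\sigma\wedge D)/36$. By \eqref{eq:pathwise}, for $|y|\le m$,
\[
  H(y):=\prob_{\bar b}(\varsigma\ell\le y)=G(r(y)),\qquad r(y):=\sqrt{D+2\varsigma y}.
\]
The function $r$ is strictly monotone on $[-m,m]$, and $|r'|=1/r$ varies there by a factor of at most $\sqrt{19/17}<3/2$. For $0<\varepsilon<m$ we can therefore write $r(-\varepsilon)=\theta r(-m)+(1-\theta)r(\varepsilon)$, where $0<\theta<1$ and
\[
  \theta=\frac{r(\varepsilon)-r(-\varepsilon)}{r(\varepsilon)-r(-m)}
  \le\frac32\cdot\frac{2\varepsilon}{m+\varepsilon}\le\frac{3\varepsilon}m .
\]
Lemma~\ref{lem:spread} gives $H(-m)\ge e^{-8}$. By Lemma~\ref{lem:logconcave} and $H\le1$,
\[
  H(-\varepsilon)\ge H(-m)^\theta H(\varepsilon)^{1-\theta}\ge e^{-8\theta}H(\varepsilon)\ge H(\varepsilon)-8\theta .
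\]
Consequently $\prob_{\bar b}(|\ell|<\varepsilon)\le H(\varepsilon)-H(-\varepsilon)\le24\varepsilon/m$. The bound $24\varepsilon/m$ holds trivially for $\varepsilon\ge m$, and it extends to the event $\{|\ell|\le\varepsilon\}$ by approximating $\varepsilon$ from above. Finally, $m\ge D/(216\rho)$ by Lemma~\ref{lem:scale}. For $\varepsilon\le1$, \eqref{eq:cosh} now gives
\[
  \prob_X(|\ell|\le\varepsilon)\le\cosh(1/2)\cdot24\cdot216\,\frac{\rho\varepsilon}D\le\frac{6000\,\rho\varepsilon}D.\qedhere
\]
\end{proof}

\subsection{Control of the estimation term}\label{ssec:est}

Here the training sample is fixed, so that $u_i:=\hat b_i-b_i$ is deterministic.

\begin{lem}\label{lem:est}
Let $n\ge3$ and $\delta>0$. Suppose that $\|b_i\|_\infty\le R$ and $\|u_i\|_{X,b_j}\le\delta$ for $i,j\in\{0,1\}$. Then
\[
  \prob_X(|\hat\ell-\ell|>\varepsilon)\le\frac1n\qquad\text{whenever}\quad
  \varepsilon\ge6e\,\delta\,(1+\delta+3RTe^{RT})\log n .
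\]
\end{lem}

\begin{proof}
We have $\hat\ell-\ell=\ell(X;\hat b_1,b_1)-\ell(X;\hat b_0,b_0)$. Under $\prob_{b_j}$, by \eqref{eq:llrW},
\[
  \ell(X;\hat b_i,b_i)=\int_0^Tu_iX_t\diff W_t+\int_0^Tu_i\Bigl(b_j-b_i-\frac{u_i}2\Bigr)X_t^2\diff t .
\]
From $\E_{b_j}[X_t^2]\le te^{2RT}$ and $|a|\le2R$ we get $\|a\|_{X,b_j}\le\sqrt2RTe^{RT}$. Let $p$ be the smallest even integer with $p\ge\log n$, so that $p\le3\log n$. Lemma~\ref{lem:moments} yields
\[
  \|\hat\ell-\ell\|_{L^p(\prob_{b_j})}\le2p\delta\bigl(1+\delta+2\|a\|_{X,b_j}\bigr)\le\varepsilon/e .
\]
By Markov's inequality, $\prob_{b_j}(|\hat\ell-\ell|>\varepsilon)\le e^{-p}\le1/n$ for both $j$.
\end{proof}

\subsection{Proof of the excess risk bounds}\label{ssec:excess}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:inhomo}]
For Theorem~\ref{thm:inhomo} put $(\gamma,K,C_*):=(s/(2s+1),K_s,C_s)$; here $\rho\le1\vee\rho_0$. For Theorem~\ref{thm:const} put $(\gamma,K,C_*):=(1/2,K_0,C_0)$, $R:=L$ and $D_0:=T\Delta_0$. In that case $\psi=b_1^2-b_0^2$ is constant, so Assumption~\ref{ass:drifts} holds, with $c_\psi=C_\psi$ if $\psi<0$, and $\rho\le e^{8LT}$. In both cases $\|b_i\|_\infty\le R$, $D_0\le D\le2RT$, and $v_n=(\log n/n)^\gamma$ with $0<\gamma\le1/2$.

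Let $n\ge8$, and let $\mathcal A$ be the event that $\|\hat b_i-b_i\|_{X,b_j}\le2Kv_n$ for all $i,j\in\{0,1\}$. Hoeffding's inequality gives $\prob_{\Samp_n}(N_i<n/4)\le e^{-n/8}\le8/n$. For $n/4\le k\le n$ we have $v_k\le2v_n$ and $C_*/k\le4C_*/n$. Conditioning on $N_i$, the assumption on the estimators and a union bound give
\[
  \prob_{\Samp_n}(\mathcal A^c)\le\frac{16(1+C_*)}n .
\]

Choose
\[
  \varepsilon:=12eK\,(1+2K+3RTe^{RT})\,v_n\log n ,
\]
and choose $n_0\ge8$, depending only on $\gamma,R,T,K$, such that $\varepsilon\le1$ for $n\ge n_0$. Since $v_n\le1$, Lemma~\ref{lem:est} applies on $\mathcal A$ with $\delta=2Kv_n$. On $\mathcal A^c$ we use $\mathcal E(\widehat\Phi)\le1$. Together with \eqref{eq:decomp} and Proposition~\ref{prop:margin}, this gives for $n\ge n_0$
\[
  \E_{\Samp_n}[\mathcal E(\widehat\Phi)]\le\frac\varepsilon2\Bigl(1\wedge\frac{6000\,\rho\varepsilon}{D_0}\Bigr)+\frac{17+16C_*}n .
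\]
The first term is of the claimed order. So is the second, because $v_n\ge n^{-1/2}$ and $D_0\le2RT$ imply both $1/n\le v_n\log n$ and $1/n\le2RT\,v_n^2(\log n)^2/D_0$.
\end{proof}

\section{Appendix}

\begin{lem}[Moment bounds]\label{lem:moments}
Let $b,f,g\in L^2([0,T])$, let $p\ge2$ be an even integer, and write $\|\cdot\|_p$ for the norm of $L^p(\prob_b)$. Then
\[
  \Bigl\|\int_0^TfX_t\diff W_t\Bigr\|_p\le(p-1)\|f\|_{X,b},\qquad
  \Bigl\|\int_0^TfgX_t^2\diff t\Bigr\|_p\le2p\,\|f\|_{X,b}\|g\|_{X,b}.
\]
\end{lem}

\begin{proof}
As $X_t$ is centred Gaussian and $(k-1)!!\le(k-1)^{k/2}$, we have $\|X_t\|_k^2\le(k-1)\E_b[X_t^2]$ for even $k\ge2$. The case $k=2p$, with the Minkowski and Cauchy--Schwarz inequalities, gives the second bound. The first follows from the case $k=p$ and the inequality of Zakai~(1967)~\cite{zakai1967},
\[
  \|M_T\|_p^2\le(p-1)\int_0^T\|h_t\|_p^2\diff t,\qquad M_t:=\int_0^th_r\diff W_r ,
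\]
with $h_t=f(t)X_t$. We recall its proof. By stopping and Fatou's lemma we may assume that $M$ is bounded. For $c>0$ put $y(t):=c+\E_b[M_t^p]$. It\^o's formula and H\"older's inequality give, almost everywhere,
\[
  y'(t)=\binom p2\E_b[M_t^{p-2}h_t^2]\le\binom p2y(t)^{1-2/p}\|h_t\|_p^2 .
\]
Thus $(y^{2/p})'(t)\le(p-1)\|h_t\|_p^2$. Integrate over $[0,T]$ and let $c\downarrow0$.
\end{proof}

\end{document}
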